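\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\lp}{\lambda^{(p)}}

\title{\bf A Short Proof of the Spectral Tur\'an Theorem for Disjoint Expanded Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The expanded clique $K_{k+1}^{(r)}$ arises from $K_{k+1}$ by giving every edge $r-2$ private new vertices. Ni, Cheng, Wang and Kang proved that, for $p\ge r\ge3$, $k\ge r$ and large $n$, the join $K_{t-1}^r\vee T_r(n-t+1,k)$ is the only maximizer of the $p$-spectral radius over $n$-vertex $r$-graphs with no $t$ disjoint copies of $K_{k+1}^{(r)}$. We give a short, self-contained proof that works for every real $p>1$. It treats an eigenvector as a fixed weighting of the vertices and makes one comparison between bad and missing edges. It needs no spectral stability theorem, no removal lemma and no lower estimate for eigenvector entries. We also reprove the spectral stability theorem of the same authors.
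\end{abstract}

\section{Introduction}

The Tur\'an problem asks how many edges an $r$-uniform hypergraph (or $r$-graph) can have without containing a prescribed subgraph. Its spectral version asks the same question about the $p$-spectral radius, which is due to Keevash, Lenz and Mubayi \cite{KLM}; see also Nikiforov \cite{Nik}. For an $r$-graph $\cH$ with vertex set $V$ and a vector $\bx\in\mathbb R^V$, write $\bx^e=\prod_{v\in e}x_v$ and
\[
P_\cH(\bx)=r!\sum_{e\in E(\cH)}\bx^e,\qquad
d_\cH(v,\bx)=(r-1)!\sum_{e\in E(\cH),\,v\in e}\bx^{e\setminus\{v\}}.
\]
The \emph{$p$-spectral radius} is $\lp(\cH)=\max\{P_\cH(\by):\|\by\|_p=1\}$. The maximum is attained at a nonnegative vector, and we call any such vector an \emph{eigenvector} of $\cH$. For $p>1$ the constraint is continuously differentiable, so every eigenvector satisfies
\begin{equation}\label{eq:eigen}
\lp(\cH)\,y_v^{p-1}=d_\cH(v,\by)\qquad\text{for all }v\in V.
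\end{equation}

Given a partition $V=W\cup V_1\cup\dots\cup V_k$, let $\cJ(W;V_1,\dots,V_k)$ be the $r$-graph whose edges are the $r$-sets that meet $W$ or have at most one vertex in each \emph{class} $V_i$. Suppose that $|V|=n$ and the class sizes are as equal as possible. Then this $r$-graph is the Tur\'an $r$-graph $T_r(n,k)$ if $W=\emptyset$, and the join $K_{t-1}^r\vee T_r(n-t+1,k)$ if $|W|=t-1$. The \emph{expansion} $F^{(r)}$ of a graph $F$ is formed by putting $r-2$ new vertices into each edge, with no new vertex used twice. We write $tF^{(r)}$ for $t$ vertex-disjoint copies of it.

Building on work of Mubayi \cite{Mub}, Pikhurko \cite{Pik} showed that $T_r(n,k)$ is the largest $K_{k+1}^{(r)}$-free $r$-graph when $n$ is large. Spectral analogues were obtained by Liu, Ni, Wang and Kang \cite{LNWK} and, through degree stability, by Hou, Liu and Zhao \cite{HLZ} and by Zheng, Li and Fan \cite{ZLF}. Ni, Cheng, Wang and Kang \cite{NCWK} then proved two theorems. The first is a stability result.

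\begin{theorem}[\cite{NCWK}]\label{thm:stab}
Fix $p>1$, $k\ge r\ge3$ and a graph $F$ of chromatic number $k+1$. For each $\varepsilon>0$ there are $\delta>0$ and $n_0$ such that every $F^{(r)}$-free $r$-graph $\cH$ on $n>n_0$ vertices with
\[
\lp(\cH)>\lp(T_r(n,k))-\delta n^{r(1-1/p)}
\]
differs from a copy of $T_r(n,k)$ in at most $\varepsilon\binom nr$ edges.
\end{theorem}

The second is the exact result for disjoint expanded cliques, which is our main subject. It is proved in \cite{NCWK} for $p\ge r$, and we obtain it for all $p>1$.

\begin{theorem}\label{thm:main}
Let $k\ge r\ge3$ and $t\ge1$ be integers and let $p>1$ be real. There is $n_0$ such that every $tK_{k+1}^{(r)}$-free $r$-graph $\cH$ on $n>n_0$ vertices satisfies
\[
\lp(\cH)\le\lp\bigl(K_{t-1}^r\vee T_r(n-t+1,k)\bigr),
\]
with equality exactly when $\cH\cong K_{t-1}^r\vee T_r(n-t+1,k)$. A single $n_0=n_0(k,r,t)$ serves for all $p\ge r$.
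\end{theorem}

The argument also gives the edge version, which is stated in \cite{NCWK} and is covered by the earlier work of Hou, Li, Liu, Yuan and Zhang \cite{HLLYZ}.

\begin{corollary}\label{cor:edge}
For $k\ge r\ge3$, $t\ge1$ and large $n$, the only $n$-vertex $tK_{k+1}^{(r)}$-free $r$-graph with the most edges is $K_{t-1}^r\vee T_r(n-t+1,k)$.
\end{corollary}

The proof of Theorem \ref{thm:main} in \cite{NCWK} starts from Theorem \ref{thm:stab}, and so rests on the removal lemma and the stability theorems of \cite{LNWK,Mub}. It continues with the Chv\'atal--Hanson theorem, Perron--Frobenius theory, estimates for degrees and eigenvector entries, and two rounds of vertex symmetrization. Xu and Fan \cite{XF} take a similar route for clique tensors of graphs. Zheng, Jin, Chen and Zhang \cite{ZJCZ} treat disjoint color-critical graphs, with $r=2$ and $p>1$. They use degree stability, a lower bound on the least eigenvector entry, an asymptotic expansion of the extremal value and induction on $n$.

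We replace these steps by one inequality for vertex-weighted hypergraphs, Proposition \ref{prop:compare}. It allows arbitrarily small weights, so it applies to an eigenvector once we know that no entry is large, and this follows directly from \eqref{eq:eigen}. The only results quoted in our proof of Theorem \ref{thm:main} are the inequalities of H\"older and Maclaurin and a textbook fact on majorization.

Several ingredients are borrowed. Greedy embedding through pairs of large codegree and the comparison of bad with missing edges come from \cite{Mub,Pik}, in the tradition of Simonovits \cite{Sim}. Deleting $t-1$ disjoint forbidden copies to leave a part with no copy is used in \cite{NCWK,ZJCZ}. Eigenvectors are turned into probability vectors to prove spectral stability in \cite{LNWK} and, for graphs, by Li \cite{Li}.

\section{Preliminaries}

Throughout, $k\ge r\ge3$ and $\rho=(k)_r/k^r$, where $(k)_r=k(k-1)\cdots(k-r+1)$. Since $r!\,e(T_r(n,k))=(\rho-O(1/n))n^r$, the constant vector shows that
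\begin{equation}\label{eq:lower}
\lp(T_r(n,k))\ge(\rho-O(1/n))\,n^{r(1-1/p)},
\end{equation}
with an implied constant independent of $p$.

We write $\bx(A)=\sum_{v\in A}x_v$ for the \emph{weight} of a set $A$. A \emph{weighting} is a nonnegative vector $\bx$ with $\bx(V)=1$. If vertices are drawn independently according to a weighting $\bx$, then $P_\cH(\bx)$ is the probability that $r$ random vertices form an edge, and $d_\cH(v,\bx)$ is the probability that $r-1$ random vertices form an edge with $v$. In particular, the edges $e\ni v$ for which $e\setminus\{v\}$ meets a set $A$ contribute at most $r\,\bx(A)$ to $d_\cH(v,\bx)$. Moreover,
\begin{equation}\label{eq:sum}
P_\cH(\bx)=\sum_{v\in V}x_vd_\cH(v,\bx),\qquad
P_\cH(\bx)\le r\sum_{v\in A}x_vd_\cH(v,\bx)\ \text{ if $A$ meets every edge.}
\end{equation}

Our first lemma contains the only quantitative information on eigenvectors needed for Theorem \ref{thm:main}.

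\begin{lemma}\label{lem:spread}
Let $p>1$ and $0\le\delta\le\rho/2$. Let $\by$ be an eigenvector of an $n$-vertex $r$-graph $\cH$ with $\lp(\cH)\ge(\rho-\delta)n^{r(1-1/p)}$. Then the weighting $\bx=\by/\|\by\|_1$ satisfies
\[
P_\cH(\bx)\ge\rho-\delta\quad\text{and}\quad\max_vx_v\le C_p/n,\qquad\text{where }C_p=(2/\rho)^{\frac{r+p}{r(p-1)}}.
\]
\end{lemma}

\begin{proof}
Put $s=\|\by\|_1$. H\"older's inequality gives $s\le n^{1-1/p}$, so $P_\cH(\bx)=\lp(\cH)/s^r\ge\rho-\delta$. As $P_\cH(\bx)\le1$, we also have $s^r\ge\lp(\cH)\ge(\rho/2)n^{r(1-1/p)}$. Hence, by \eqref{eq:eigen},
\[
x_v^{p-1}=\frac{d_\cH(v,\bx)}{P_\cH(\bx)\,s^p}\le(2/\rho)^{1+p/r}\,n^{1-p}.\qedhere
\]
\end{proof}

Let $\cK_r(G)$ be the $r$-graph formed by the $r$-cliques of a graph $G$. We recall the weighted form of Zykov's theorem (see \cite{SS}), with the proof of Motzkin and Straus \cite{MS}.

\begin{lemma}\label{lem:zykov}
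If $2\le q\le m$, $G$ is a $K_{m+1}$-free graph and $\bx\ge0$, then
\[
P_{\cK_q(G)}(\bx)\le\frac{(m)_q}{m^q}\,\bx(V(G))^q.
\]
\end{lemma}

\begin{proof}
No monomial involves two nonadjacent vertices. So if both have positive weight, we can move all the weight of one to the other without decreasing the polynomial. Repeating this, we reach a vector supported on a clique, hence on at most $m$ vertices. Now apply Maclaurin's inequality.
\end{proof}

This inequality implies its own stability. The last step below, which recovers the parts from a clique, is the standard one for graphs of large minimum degree.

\begin{lemma}\label{lem:parts}
For each $\varepsilon>0$ there is $\gamma>0$ with the following property. If $G$ is a $K_{k+1}$-free graph and $\bx$ is a weighting with $P_{\cK_r(G)}(\bx)\ge\rho-\gamma$, then $G$ has disjoint independent sets $U_1,\dots,U_k$ such that
\begin{equation}\label{eq:parts}
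\bx(U_i)\ge1/k-\varepsilon\quad\text{and}\quad\bx(U_j\setminus N(v))\le\varepsilon\qquad\text{for all $i\ne j$ and $v\in U_i$.}
\end{equation}
\end{lemma}

\begin{proof}
Write $\cK=\cK_r(G)$ and $\gamma=\eta^4$, with $\eta$ small. Raising one entry $x_v$ by $\eta^2$ and applying Lemma \ref{lem:zykov} gives
\[
\rho-\eta^4+r\eta^2d_\cK(v,\bx)\le\rho(1+\eta^2)^r.
\]
Thus $d_\cK(v,\bx)\le\rho+O(\eta^2)$ for all $v$. By \eqref{eq:sum}, the weighted average of these degrees is at least $\rho-\eta^4$. Therefore $A=\{v:d_\cK(v,\bx)\ge\rho-\eta\}$ has weight $1-O(\eta)$. Lemma \ref{lem:zykov} for the $K_k$-free graph $G[N(v)]$ gives
$d_\cK(v,\bx)\le\rho\bigl(\frac{k}{k-1}\bx(N(v))\bigr)^{r-1}$, so
\begin{equation}\label{eq:nonnbr}
\bx(V\setminus N(v))\le1/k+O(\eta)\qquad\text{for }v\in A.
\end{equation}

Hence the common neighbors in $A$ of any $k-1$ or fewer vertices of $A$ have weight at least $1/k-O(\eta)$. Choose a clique $u_1,\dots,u_k$ in $A$ greedily, and put $U_i=A\cap\bigcap_{j\ne i}N(u_j)$. Then $\bx(U_i)\ge1/k-O(\eta)$. Since $G$ is $K_{k+1}$-free, the sets $U_i$ are disjoint and independent. For $v\in U_i$ we have $U_i\subseteq V\setminus N(v)$, so \eqref{eq:nonnbr} gives $\bx(U_j\setminus N(v))=O(\eta)$ for $j\ne i$.
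\end{proof}

Call a pair $uv$ \emph{$h$-dense} in $\cH$ if, for every set $S\subseteq V\setminus\{u,v\}$ with $|S|\le h$, some edge contains $u,v$ and misses $S$. Let $G_h(\cH)$ be the graph of $h$-dense pairs. The edges of a subgraph of $G_h(\cH)$ can be expanded in $\cH$ one after another, provided that at most $h$ vertices must be avoided at each step. In particular, if $\cH$ is $F^{(r)}$-free and $h\ge|V(F^{(r)})|$, then $G_h(\cH)$ is $F$-free.

\begin{lemma}\label{lem:sparse}
Let $G=G_h(\cH)$ and let $\bx$ be a weighting with all entries at most $\delta$. For every vertex $v$, the edges of $\cH$ that contain a pair $uv\notin E(G)$ contribute at most $r^2h\delta$ to $d_\cH(v,\bx)$. Consequently, $P_{\cH\setminus\cK_r(G)}(\bx)\le r^3h\delta$.
\end{lemma}

\begin{proof}
For each pair $uv\notin E(G)$, fix a set $S_{uv}$ of at most $h$ other vertices that meets all edges containing $uv$. If $r-1$ random vertices form one of the edges in question with $v$, then one of them is such a vertex $u$ and another lies in $S_{uv}$. This has probability at most $(r-1)(r-2)h\delta$. For the last assertion, multiply by $rx_v$ and sum over $v$.
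\end{proof}

We end this section by balancing the classes. This was done in \cite{KNY} for $W=\emptyset$, in \cite{NCWK} for $p>9/8$, and in \cite{ZJCZ} for graphs. Let $\sigma_j$ be the $j$th elementary symmetric polynomial. A vector $\bz$ is \emph{majorized} by $\by$ if they have the same sum and, for every $m$, the $m$ largest entries of $\bz$ sum to no more than those of $\by$. For nonnegative vectors this implies $\sigma_j(\bz)\ge\sigma_j(\by)$ for all $j$. It also implies $\|\bz\|_p<\|\by\|_p$ for $p>1$, unless $\bz$ is a rearrangement of $\by$ (see \cite[Chapter 3, Sections C and F]{MOA}).

\begin{lemma}\label{lem:balance}
Let $p>1$, and suppose that $\cJ=\cJ(W;V_1,\dots,V_k)$ has nonempty classes and a positive eigenvector $\by$. If $|V_1|\ge|V_2|+2$, then moving a vertex from $V_1$ to $V_2$ gives an $r$-graph $\cJ'$ with $\lp(\cJ')>\lp(\cJ)$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:poly}
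\frac{P_\cJ(\by)}{r!}=\sum_{j=1}^r\sigma_j(\by|_W)\,\sigma_{r-j}(\by|_{V\setminus W})+\sigma_r\bigl(\by(V_1),\dots,\by(V_k)\bigr).
\end{equation}
The vector $\by$ is constant on each class, since otherwise averaging it there would lower its norm without lowering \eqref{eq:poly}. Let $a=|V_1|$ and $b=|V_2|$, and let $\alpha$ and $\beta$ be the values of $\by$ on these two classes.

\emph{Case 1: $(a-1)\alpha>b\beta$.} Keep the vector $\by$. The move preserves the sum of the two class weights and raises their product by $\alpha((a-1)\alpha-b\beta)$. Hence $P_{\cJ'}(\by)>P_\cJ(\by)$.

\emph{Case 2: $(a-1)\alpha\le b\beta$.} Form $\bz$ from $\by$ by spreading the old class weights $a\alpha$ and $b\beta$ evenly over the two new classes. Since $b\le a-2$, the new entries satisfy
\[
\alpha<\frac{a\alpha}{a-1}\le\frac{ab\beta}{(a-1)^2}<\beta,\qquad
\alpha\le\frac{(a-1)\alpha}{b+1}\le\frac{b\beta}{b+1}<\beta.
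\]
We have replaced entries from $\{\alpha,\beta\}$ by entries from $[\alpha,\beta)$ with the same sum. So $\bz|_{V\setminus W}$ is majorized by $\by|_{V\setminus W}$ and is not a rearrangement of it. Thus $P_{\cJ'}(\bz)\ge P_\cJ(\by)$ by \eqref{eq:poly}, while $\|\bz\|_p<1$.
\end{proof}

\section{Proof of Theorem \ref{thm:stab}}

This section is not needed for Theorem \ref{thm:main}. As in \cite{NCWK}, we handle a general $F$ with a removal result, due to Erd\H{o}s, Frankl and R\"odl \cite{EFR}: if $\chi(F)=k+1$, then every $F$-free graph on $n$ vertices can be made $K_{k+1}$-free by deleting $o(n^2)$ edges.

\begin{proof}[\bf Proof of Theorem \ref{thm:stab}]
By \eqref{eq:lower}, it suffices to consider a sequence of $F^{(r)}$-free $r$-graphs $\cH$ with $n\to\infty$ and $\lp(\cH)\ge(\rho-o(1))n^{r(1-1/p)}$, and to show that $\cH$ differs from a copy of $T_r(n,k)$ in $o(n^r)$ edges. Take $\bx$ from Lemma \ref{lem:spread}, so that $P_\cH(\bx)\ge\rho-o(1)$ and all entries are $O(1/n)$.

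Let $h=|V(F^{(r)})|$. Delete $o(n^2)$ edges from the $F$-free graph $G_h(\cH)$ to obtain a $K_{k+1}$-free graph $G$. By Lemma \ref{lem:sparse} for the uniform weighting, all but $o(n^r)$ edges of $\cH$ are cliques of $G$. Lemma \ref{lem:zykov} now gives
$\lp(\cH)\|\bx\|_p^r=P_\cH(\bx)\le\rho+o(1)$, whence $\frac1n\sum_v(nx_v)^p\le1+o(1)$. Equivalently,
\[
\frac1n\sum_v\varphi(nx_v)=o(1),\qquad\text{where }\varphi(s)=s^p-1-p(s-1)\ge0.
\]
Since $\varphi$ is bounded away from $0$ outside any neighborhood of $1$, all but $o(n)$ vertices have $nx_v=1+o(1)$. Therefore $r!\,e(\cH)/n^r=P_\cH(\bx)+o(1)\ge\rho-o(1)$.

It follows that Lemma \ref{lem:parts} applies to $G$ with the uniform weighting. It gives $k$ disjoint independent sets, each of size at least $n/k-o(n)$. Hence all but $o(n^r)$ edges of $\cK_r(G)$, and so of $\cH$, lie in one copy of $T_r(n,k)$. As $e(\cH)\ge e(T_r(n,k))-o(n^r)$, only $o(n^r)$ edges of that copy are absent from $\cH$.
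\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Call $\cJ(W;V_1,\dots,V_k)$ \emph{admissible} if $|W|\le t-1$. Admissible $r$-graphs are $tK_{k+1}^{(r)}$-free, because a copy of $K_{k+1}^{(r)}$ avoiding $W$ would need $k+1$ different classes. The theorem will follow from the next statement, which involves no eigenvalues.

\begin{proposition}\label{prop:compare}
There is $\delta=\delta(k,r,t)>0$ with the following property. Let $\cH$ be a $tK_{k+1}^{(r)}$-free $r$-graph on $V$, and let $\bx$ be a weighting with $\max_vx_v\le\delta$ and $P_\cH(\bx)\ge\rho-\delta$. Then there is an admissible $r$-graph $\cJ$ on $V$, all of whose classes have positive weight, such that
\begin{equation}\label{eq:compare}
P_{\cH\setminus\cJ}(\bx)\le\tfrac12P_{\cJ\setminus\cH}(\bx).
\end{equation}
\end{proposition}

The plan is to find $\cJ$ together with a set $R$ of vertices. Every vertex will have small degree in $\cH\setminus\cJ$, and a set of weight $O(\bx(R))$ will meet all edges of $\cH\setminus\cJ$ (Lemma \ref{lem:bad}). On the other hand, every vertex of $R$ will have large degree in $\cJ\setminus\cH$ (Lemma \ref{lem:missing}).

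Choose $\varepsilon>0$ small in terms of $k,r,t$, and then $\delta>0$ small in terms of $\varepsilon$. Implied constants depend only on $k,r,t$. Let $\cH$ and $\bx$ be as in the proposition, and put
\[
f=|V(K_{k+1}^{(r)})|,\qquad h=tf,\qquad G=G_h(\cH).
\]
The graph $G$ is $tK_{k+1}$-free, so isolating at most $(t-1)(k+1)$ vertices turns it into a $K_{k+1}$-free graph $G'$. By Lemma \ref{lem:sparse}, $P_{\cK_r(G')}(\bx)\ge\rho-O(\delta)$. Lemma \ref{lem:parts} therefore gives disjoint sets $U_1,\dots,U_k$ that satisfy \eqref{eq:parts} in $G'$, and hence in $G$. From now on, neighborhoods are taken in $G$.

Call a vertex $v$ \emph{$i$-typical} if $\bx(U_j\setminus N(v))\le\frac1{3k}$ for all $j\ne i$. Every vertex of $U_i$ is $i$-typical.

\begin{lemma}\label{lem:embed}
Suppose that $|S|\le h-f$ and $\cH-S$ is $K_{k+1}^{(r)}$-free.
\begin{itemize}
\item[\rm(a)] For every $v\notin S$ there is an index $i$ with $\bx(U_i\cap N(v))\le k\varepsilon$.
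\item[\rm(b)] For every $i$, no edge of $\cH-S$ contains two $i$-typical vertices.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that, for some indices $j$, we are given sets $A_j\subseteq U_j$ of weight more than $k\varepsilon$, and let $Y$ be a set of at most $h$ vertices. Then we can build a clique of $G$ by picking a vertex from each $A_j\setminus Y$ in turn. Indeed, by \eqref{eq:parts}, the earlier choices and $Y$ exclude weight at most $(k-1)\varepsilon+h\delta\le k\varepsilon$.

If (a) fails for $v$, take $Y=S$ and $A_j=U_j\cap N(v)$ for all $j$. The resulting clique and $v$ form a $K_{k+1}$ in $G-S$.

If an edge $e$ of $\cH-S$ contains two $i$-typical vertices $u,v$, take $Y=S\cup e$ and $A_j=U_j\cap N(u)\cap N(v)$ for $j\ne i$. These sets have weight at least $\frac1{3k}-\varepsilon>k\varepsilon$. The resulting clique and $u,v$ form a $(k+1)$-set in which every pair other than $uv$ is $h$-dense. Use $e$ to expand the pair $uv$.

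In both cases, expand the remaining pairs one at a time, avoiding $S$ and the other vertices already used. This is possible because $|S|+f\le h$, and it gives a copy of $K_{k+1}^{(r)}$ in $\cH-S$, a contradiction.
\end{proof}

We now construct $\cJ$. Let $W$ be a largest set such that $|W|\le t-1$ and $\cH-W$ is $(t-|W|)K_{k+1}^{(r)}$-free. The empty set qualifies, so $W$ exists. For each $v\notin W$, the $r$-graph $\cH-W-v$ contains $t-1-|W|$ disjoint copies of $K_{k+1}^{(r)}$. This is trivial if $|W|=t-1$, and otherwise follows from the maximality of $W$. Let $S_v$ consist of $W$ and the vertices of these copies. Then
\[
v\notin S_v,\qquad|S_v|\le h-f,\qquad\cH-S_v\text{ is $K_{k+1}^{(r)}$-free}.
\]
Applying Lemma \ref{lem:embed}(a) to each $S_v$, we can partition $V\setminus W$ into $V_1,\dots,V_k$ so that
\begin{equation}\label{eq:own}
\bx(U_i\cap N(v))\le k\varepsilon\qquad\text{for all }v\in V_i.
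\end{equation}
By \eqref{eq:parts}, this forces $U_i\setminus W\subseteq V_i$. Put
\[
\cJ_0=\cJ(W;V_1,\dots,V_k),\qquad L=\bigcup_{i=1}^k\{v\in V_i:v\text{ is not $i$-typical}\},
\]
and let $S$ be any one of the sets $S_v$.
\begin{itemize}
\item If $S=W$, let $\cJ=\cJ_0$ and $R=L$.
\item If $S\ne W$, then $|W|<t-1$. Let $z$ be a heaviest vertex of $S\setminus W$. Obtain $\cJ$ from $\cJ_0$ by adding all $r$-sets that contain $z$, and let $R=L\cup\{z\}$.
\end{itemize}
In either case $\cJ$ is admissible and contains $\cJ_0$, and its classes have weight at least $1/k-\varepsilon-t\delta>0$.

\begin{lemma}\label{lem:bad}
$P_{\cH\setminus\cJ}(\bx)\le O(\varepsilon)\,\bx(R)$.
\end{lemma}

\begin{proof}
Let $\cB=\cH\setminus\cJ_0$, which contains $\cH\setminus\cJ$. Every edge of $\cB$ avoids $W$ and has two vertices in the same class.

We first show that $d_\cB(v,\bx)=O(\varepsilon)$ for $v\in V_i$. The set
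\[
X=S_v\cup(U_i\cap N(v))\cup\bigl(V\setminus(U_1\cup\dots\cup U_k)\bigr)
\]
has weight $O(\varepsilon)$ by \eqref{eq:parts} and \eqref{eq:own}. So the edges $e\ni v$ for which $e\setminus\{v\}$ meets $X$ contribute $O(\varepsilon)$. Any other edge $e\ni v$ of $\cB$ avoids $S_v$. By Lemma \ref{lem:embed}(b), the vertices of $e\setminus\{v\}$ then lie in distinct sets $U_j\setminus W\subseteq V_j$. One of them must share its class with $v$, and so it lies in $U_i\setminus N(v)$. By Lemma \ref{lem:sparse}, such edges contribute $O(\delta)$.

Next, Lemma \ref{lem:embed}(b) for $S$ shows that every edge of $\cB$ meets $L\cup(S\setminus W)$. By the choice of $R$, this set has weight at most $h\,\bx(R)$. The lemma now follows from \eqref{eq:sum}.
\end{proof}

\begin{lemma}\label{lem:missing}
$P_{\cJ\setminus\cH}(\bx)\ge\frac12(4k)^{1-r}\,\bx(R)$.
\end{lemma}

\begin{proof}
Let $v\in R\cap V_i$. Choose $j$ with $\bx(U_j\setminus N(v))>\frac1{3k}$ as follows. If $v\in L$, there is such a $j\ne i$ by definition. Otherwise $v=z$, and $j=i$ works by \eqref{eq:parts} and \eqref{eq:own}. Since $k\ge r$, we may also fix $r-2$ indices $l\notin\{i,j\}$.

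Consider the $r$-sets made of $v$, a vertex of $U_j\setminus(N(v)\cup\{v\})$, and one vertex from each of these $U_l$. Each of them contains $z$, meets $W$, or has its vertices in distinct classes, so each is an edge of $\cJ$. Together they contribute at least $(4k)^{1-r}$ to $d_\cJ(v,\bx)$. By Lemma \ref{lem:sparse}, those that belong to $\cH$ contribute $O(\delta)$. Thus $d_{\cJ\setminus\cH}(v,\bx)\ge\frac12(4k)^{1-r}$ for every $v\in R$, and \eqref{eq:sum} finishes the proof.
\end{proof}

For small $\varepsilon$, Lemmas \ref{lem:bad} and \ref{lem:missing} give \eqref{eq:compare}. This proves Proposition \ref{prop:compare}.

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Let $\cH$ maximize $\lp$ over the $n$-vertex $tK_{k+1}^{(r)}$-free $r$-graphs. Let $\by$ be an eigenvector of $\cH$, and put $\bx=\by/\|\by\|_1$. By \eqref{eq:lower} and Lemma \ref{lem:spread}, Proposition \ref{prop:compare} applies when $n$ is large. The threshold depends on $p$ only through $C_p$, and $C_p\le2/\rho$ for $p\ge r$.

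The resulting $r$-graph $\cJ$ is $tK_{k+1}^{(r)}$-free, so $P_\cJ(\by)\le\lp(\cJ)\le\lp(\cH)=P_\cH(\by)$. With \eqref{eq:compare}, this gives
\[
P_{\cJ\setminus\cH}(\by)\le P_{\cH\setminus\cJ}(\by)\le\tfrac12P_{\cJ\setminus\cH}(\by).
\]
Hence all three terms vanish, and $\by$ is also an eigenvector of $\cJ$. Every class of $\cJ$ has positive weight and $k\ge r$, so $d_\cJ(v,\by)>0$ for all $v$. By \eqref{eq:eigen}, $\by$ is positive. The vanishing of the terms above now means that $\cH=\cJ$.

Write $\cH=\cJ(W';V_1',\dots,V_k')$. If $|W'|<t-1$, then moving a vertex from a largest class into $W'$ gives an admissible $r$-graph that properly contains $\cH$. As $\by$ is positive, this increases $\lp$, which is impossible. So $|W'|=t-1$. By Lemma \ref{lem:balance}, the class sizes differ by at most one. Therefore $\cH\cong K_{t-1}^r\vee T_r(n-t+1,k)$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:edge}]
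Apply Proposition \ref{prop:compare} with the uniform weighting to a $tK_{k+1}^{(r)}$-free $r$-graph $\cH$ with the most edges. Then $e(\cJ\setminus\cH)\le e(\cH\setminus\cJ)\le\frac12e(\cJ\setminus\cH)$, so $\cH=\cJ$. The last paragraph of the preceding proof now applies to the number of edges, using the calculation in Case 1 of Lemma \ref{lem:balance} with $\alpha=\beta$.
\end{proof}

\end{document}
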